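# Non-uniqueness of forced Leray–Hopf solutions without an unstable vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albritton, Brué and Colombo proved that suitable Leray–Hopf solutions of the forced Navier–Stokes equations are not unique, first on $\mathbb R^3$ and then, by gluing, on smooth bounded domains and on the torus. We give one short, self-contained proof for all three cases. It uses no instability theorem, no gluing and no nonlinear fixed point. An explicit oscillating flow amplifies the difference of the two solutions from each dyadic scale to the next, and one energy estimate controls the error.

## 1. Introduction

A *domain* $\Omega$ will mean a smooth bounded domain in $\mathbb R^3$, a torus $\mathbb R^3/\ell\mathbb Z^3$, or $\mathbb R^3$. We consider
$$
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0. \tag{NS}
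$$
Let $H$ and $\mathcal V$ be the closures in $L^2(\Omega)$ and $H^1(\Omega)$ of the smooth, compactly supported, divergence-free fields. The energy balance for (NS) is
$$
\Big[\int_\Omega\tfrac12|u|^2\varphi\Big]_{s}^{t}+\int_s^t\!\!\int_\Omega|\nabla u|^2\varphi
=\int_s^t\!\!\int_\Omega\Big(\tfrac12|u|^2(\partial_t+\Delta)\varphi+\big(\tfrac12|u|^2+p\big)u\cdot\nabla\varphi+f\cdot u\,\varphi\Big). \tag{E}
$$
A *Leray–Hopf solution* is a distributional solution $u\in C_w([0,T];H)\cap L^2(0,T;\mathcal V)$ that attains its initial datum and satisfies (E) with "$\le$" for $\varphi\equiv1$, $s=0$ and all $t$. It is *suitable* if $p\in L^{3/2}_{\rm loc}$ and (E) holds with "$\le$" for nonnegative test functions $\varphi$.

**Theorem 1.** *For every domain $\Omega$ there exist $T>0$, a force $f\in L^1(0,T;L^2(\Omega))$, and two distinct suitable Leray–Hopf solutions of* (NS) *on $\Omega\times(0,T)$ with force $f$ and initial datum $0$.*

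*Both solutions belong to $C([0,T];H)$. They satisfy* (E) *with equality for all $0\le s\le t\le T$, both for $\varphi\equiv1$ and for all $\varphi\in C_c^\infty(\overline\Omega\times[0,T])$.*

### Previous results

Theorem 1 is due to Albritton, Brué and Colombo: see [1] for $\mathbb R^3$ and [2, Theorem 1.1] for bounded domains and the torus. Earlier, Ladyzhenskaya [13] had given an example in a domain that degenerates at $t=0$. The proof in [1, 2] has four stages:

1. Vishik's construction of an unstable planar vortex [18].
2. A spectral perturbation to an unstable vortex ring.
3. A second spectral perturbation to the viscous operator in similarity variables.
4. A nonlinear fixed point. In [2] this is a coupled inner–outer system, which needs weighted semigroup and pressure estimates and $L^p$ Stokes theory with nonzero divergence.

Dolce and Mescolini [7] observed that a trick of Golovkin [9] removes the nonlinear step in arguments of this kind; see also Mengual and Solera [14]. Those proofs still need an unstable eigenvalue, and they are set in the whole plane.

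Non-uniqueness without a force, necessarily from nonzero data, has since been obtained in three ways. Hou, Wang and Yang [11] use a computer-assisted proof, Hou, Qin, Song and Zhang [10] use a cascade of unstable swirls, and Buckmaster, Coiculescu and Li [3] use Floquet theory. These works solve a harder problem, and each rests on a substantial instability analysis. I know of no earlier proof of Theorem 1 in bounded domains other than [2].

### What is new

The contribution is the proof, which dispenses with all four stages. It uses nothing from [1, 2, 18]. Apart from standard functional analysis and Sobolev inequalities, it quotes only the textbook $L^2$ facts listed in Section 2. The force in [1, 2] is also self-similar and compactly supported. Those properties are not part of the theorem, and we do not claim them for our force.

Write $a\odot b=a\otimes b+b\otimes a$. Let $\mathbb P$ be the orthogonal projection onto $H$, and let $A=-\mathbb P\Delta$ be the Stokes operator. Golovkin's trick is the observation that $v+w$ and $v-w$ solve (NS) with the same force whenever
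$$
\partial_tw+Aw+\mathbb P\operatorname{div}(v\odot w)=0. \tag{L}
$$
The divergence-free field $v$ is at our disposal, since the force can be defined afterwards. Theorem 1 thus reduces to the following linear statement. Here $B_R$ is the ball of radius $R$ about the origin; on a torus, $B_R\subset\Omega$ means $2R<\ell$.

**Theorem 2.** *There is $L\ge2$ such that the following holds, with $T=2/3$, on every domain $\Omega\supset B_L$. There is a divergence-free $v\in C^\infty(\Omega\times(0,T])$, supported in $\{|x|\le\sqrt t\}$, with*
$$
|\partial_t^j\nabla^kv|\le C_{j,k}\,t^{-(1+2j+k)/2}\qquad(j,k\ge0),
$$
*and there is a solution $w\not\equiv0$ of* (L) *in $L^2(0,T;H^2\cap\mathcal V)\cap H^1(0,T;H)$ with $\|w(t)\|_{H^1}\le Ct$.*

### The idea

We treat $v$ as a control, chosen in response to $w$. Call a vector field *horizontal* if its third component vanishes.

Suppose that $w_3>0$ on a ball. Apply a horizontal flow $v$ of size $N^{1/2}$ that oscillates in $Nx_3$ and $N^2t$. Through the term $w_3\partial_3v$, it creates a horizontal ripple of size $N^{-1/2}$ in $w$. The flow and the ripple have a mean stress of order one, which we use to add an arbitrarily large horizontal field to $w$. This addition does not change $w_3$, so $v$ can be written down explicitly.

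Diffusion then spreads the new field over a ball twice as large. We exchange the axes $x_1$ and $x_3$ and repeat. The boundary plays no role, because $v$ and the ripple are compactly supported and the rest is carried by the Stokes semigroup of $\Omega$.

The mean-stress mechanism is the anisotropic kinetic alpha effect of Frisch, She and Sulem [8]. Producing a prescribed stress by modulated oscillations is the basic step of convex integration [6]. Cascades from small to large scales are used for non-uniqueness in [4, 5, 10]. Choosing each step according to the current state is borrowed from Hilden's proof of Lomonosov's theorem [15] and from Rowan's dynamo [16].

## 2. Standard facts

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. The operator $A$ is nonnegative and self-adjoint on $H$, with quadratic form $\|\nabla u\|^2$ on $\mathcal V$. **In Sections 2–6, all constants other than $C_\Omega$ are independent of the domain.** For (S1) and (S2) see, for example, [12, 17].

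**(S1)** We have $D(A)=H^2\cap\mathcal V$ and $\|u\|_{H^2}\le C_\Omega\|(1+A)u\|$. Every element of $H^\perp$ is the gradient of a function in $H^1_{\rm loc}(\overline\Omega)$.

**(S2)** For a compact interval $I=[s_0,s_1]$, let $X(I)=L^2(I;D(A))\cap H^1(I;H)$, with
$$
\|w\|_{X(I)}^2=\int_I\big(\|(1+A)w\|^2+\|\partial_tw\|^2\big)\,dt .
$$
This Hilbert space embeds continuously in $C(I;\mathcal V)$. If $v$ is divergence-free and bounded in $C^1$, then for each $w(s_0)\in\mathcal V$ equation (L) has a unique solution in $X(I)$, and
$$
\sup_I\|w\|_{H^1}+\|w\|_{X(I)}\le C\|w(s_0)\|_{H^1}.
$$
Here $C$ depends only on $|I|$ and $\|v\|_{C^1}$. To see this, test (L) with $(1+A)w$ and use $\|\operatorname{div}(v\odot w)\|\le C\|v\|_{C^1}\|w\|_{H^1}$.

**(S3)** If $B_2\subset\Omega$ and $u\in D(A^m)$, then $\|u\|_{H^{2m}(B_1)}\le C_m\|(1+A)^mu\|$.

Indeed, $\Delta u+Au$ is a divergence-free gradient, hence harmonic, so $\Delta^2u=-\Delta Au$. Interior regularity for $\Delta^2$ gives
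$$
\|u\|_{H^{k+2}(B_\rho)}\le C\big(\|Au\|_{H^k(B_R)}+\|u\|\big)\qquad(k\ge0,\ \rho<R\le2),
$$
and one iterates.

We use two weak norms:
$$
\|u\|_*=\|(1+A)^{-1}u\|\quad(u\in H),\qquad
\|F\|_{-1}=\sup\{(F,h):\|h\|_{H^1(\Omega)}\le1\}.
$$
Both are bounded by the $L^2$ norm. By the spectral theorem, for $t\ge1$,
$$
\|e^{-tA}u\|\le\|u\|_*,\qquad \|(1+A)^me^{-tA}u\|\le C_m\|u\|_*. \tag{1}
$$

## 3. Diffusion makes the third component positive

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Fix $g\in C_c^\infty(B_{1/4})$ with $g\ge0$ and $g\not\equiv0$. Put
$$
\phi=\partial_2\operatorname{curl}(ge_1)=(0,\ \partial_2\partial_3g,\ -\partial_2^2g),\qquad \Gamma=\overline{B_1}\times[1,2].
$$

**Lemma 3.** *There are $\eta\in(0,1)$, $c>0$ and $L\ge2$ with the following property. If $B_L\subset\Omega$, $w_0\in H$ and $\|w_0-\phi\|_*\le\eta$, then $z(t)=e^{-tA}w_0$ satisfies*
$$
z_3\ge c\ \text{ on }\Gamma,\qquad \|z\|_{C^m(\Gamma)}\le C_m\quad(m\ge0).
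$$
*In particular, $w_0\ne0$.*

*Proof.* We have $\|w_0\|_*\le\|\phi\|+1$ and $\partial_t^jz=(-A)^jz$. So the $C^m$ bounds follow from (1), (S3) and Sobolev embedding, with constants independent of $\eta$ and $L$.

Let $G_t$ be the heat kernel of $\mathbb R^3$, and let $\zeta(t)=G_t*\phi$. On $\Gamma$,
$$
\zeta_3(x,t)=\int\frac{2t-(x_2-y_2)^2}{4t^2}\,G_t(x-y)\,g(y)\,dy>0,
$$
because $(x_2-y_2)^2\le25/16<2t$. Set $2c=\min_\Gamma\zeta_3$.

The field
$$
Z(t)=\operatorname{curl}\big(\chi(x/L)\,(G_t*\partial_2g)\,e_1\big)
$$
is divergence-free and compactly supported in $B_L$, so $AZ=-\Delta Z$. It equals $\zeta$ on $B_1$, and $Z(0)=\phi$. Every term of $(\partial_t-\Delta)Z$ contains a derivative of $\chi(x/L)$, so $\|(\partial_t+A)Z\|\le C/L$. Duhamel's formula gives $\|e^{-tA}\phi-Z(t)\|\le C/L$ for $t\le2$. Together with (1), this yields
$$
\|z(t)-\zeta(t)\|_{L^2(B_1)}\le\eta+C/L\qquad(1\le t\le2).
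$$
Since $z-\zeta$ is bounded in $H^2(B_1)$, interpolation gives $|z-\zeta|\le C(\eta+1/L)^{1/4}$ on $\Gamma$. Choose $\eta$ and $L$ so that this is at most $c$. ∎

The constants $\eta$, $c$ and $L$ are now fixed.

## 4. An energy estimate that is uniform in the frequency

For a flow of size $N^{1/2}$, the usual $L^2$ estimate for (L) loses a factor $e^{CN}$. If the flow oscillates at frequency $N$, a slightly weaker energy avoids this loss.

**Lemma 4.** *For each $M\ge1$ there are $N_M\ge1$ and $C_M$ with the following property. Let $B_2\subset\Omega$ and $N\ge N_M$. Let $v=\operatorname{curl}\Psi$, where $\Psi\in C_c^\infty(B_1\times[1,2])$ and*
$$
|\Psi|\le MN^{-1/2},\qquad |v|\le MN^{1/2}.
$$
*If $r\in X([1,2])$ solves $\partial_tr+Ar+\mathbb P\operatorname{div}(v\odot r)=\mathbb PF$ with $F\in L^2_tL^2_x$, then*
$$
\|r(2)\|_*^2\le C_M\Big(\|r(1)\|^2+\int_1^2\|F\|_{-1}^2\,dt\Big).
$$

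*Proof.* Put $\varepsilon=(16M^2N)^{-1}$ and $u=(1+\varepsilon A)^{-1}r$, so that $r=u+\varepsilon Au$. Define
$$
E=(r,u)=\|u\|^2+\varepsilon\|\nabla u\|^2,\qquad
\mathcal D=(Ar,u)=\|\nabla u\|^2+\varepsilon\|Au\|^2 .
$$
Testing the equation with $u$ gives
$$
\tfrac12E'+\mathcal D=\varepsilon\int(v\odot Au):\nabla u+\int(v\odot u):\nabla u+(F,u).
$$

The first term on the right is at most
$$
2MN^{1/2}\varepsilon\,\|Au\|\,\|\nabla u\|=\tfrac12\sqrt\varepsilon\,\|Au\|\,\|\nabla u\|\le\tfrac14\mathcal D .
$$

Since $\int(v\cdot\nabla u)\cdot u=0$, the second term equals
$$
\int v\cdot(u\cdot\nabla u)=\int\Psi\cdot\operatorname{curl}(u\cdot\nabla u).
$$
By (S3) and the identity $N^{-1/2}=4M\sqrt\varepsilon$, it is at most
$$
CMN^{-1/2}\big(\|\nabla u\|^2+\|u\|\,\|\nabla^2u\|_{L^2(B_1)}\big)
\le CMN^{-1/2}(\mathcal D+E)+CM^2\sqrt{E\mathcal D}.
$$
For $N$ large in terms of $M$, this is at most $\frac14\mathcal D+CM^4E$.

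The third term is at most $\|F\|_{-1}(E+\mathcal D)^{1/2}\le\frac14(E+\mathcal D)+\|F\|_{-1}^2$.

Hence $E'\le CM^4E+2\|F\|_{-1}^2$. Now apply Gronwall's inequality, and note that $E(1)\le\|r(1)\|^2$ and $\|r(2)\|_*^2\le\|u(2)\|^2\le E(2)$, because $\varepsilon\le1$. ∎

## 5. Amplification

Let $Q(x_1,x_2,x_3)=(x_3,x_2,x_1)$, and define
$$
(Su)(x)=Q\,u(2Qx).
$$
The operator $S$ halves lengths and exchanges two axes. Set
$$
\beta=2S^{-1}\operatorname{curl}(ge_1),\qquad \psi=\partial_2\beta,\qquad\text{so that}\quad S\psi=\phi .
$$
The field $\beta\in C_c^\infty(B_{1/2})$ is divergence-free. It is horizontal, because $\operatorname{curl}(ge_1)$ has zero first component.

**Proposition 5.** *Let $K\ge1$ and $B_L\subset\Omega$. Let $w_0\in\mathcal V$ satisfy $\|w_0-\phi\|_*\le\eta$. Then there is a divergence-free $v\in C_c^\infty(B_1\times(1,2))$ such that the solution of* (L) *on $[0,2]$ with $w(0)=w_0$ satisfies*
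$$
\|w(2)-K\psi\|_*\le\|\phi\|+2 . \tag{2}
$$
*Moreover $\|v\|_{C^m}\le C_{m,K}$ for all $m$, and $\|w(2)\|_{H^1}\le C_K$, with constants independent of $w_0$ and $\Omega$.*

*Proof.* Let $N\ge1$ be a large parameter. Constants may depend on $K$, but not on $N$, $w_0$ or $\Omega$. Let $z=e^{-tA}w_0$. Since $v$ will vanish for $t\le1$, we will have $w(1)=z(1)$. We construct an approximate solution on $[1,2]$.

**Step 1: the mean field.** Put
$$
\bar w=z+K(t-1)\psi,\qquad b=K\big(\beta-(t-1)\Delta\beta\big).
$$
The field $b$ is horizontal, divergence-free and supported in $B_{1/2}$. We have
$$
\bar w_3=z_3,\qquad \partial_t\bar w+A\bar w=\partial_2b=\operatorname{div}(e_2\odot b). \tag{3}
$$

**Step 2: the oscillations.** A *profile* is a smooth function $P(x,t,\theta,\tau)$, defined for $t\in[1,2]$, that is $2\pi$-periodic in $\theta$ and $\tau$ and vanishes for $x\notin\operatorname{supp}\chi$. We require $P$ and each of its derivatives to be bounded independently of $N$, $w_0$ and $\Omega$. Write $\langle P\rangle$ for the mean in $\theta$, and set
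$$
P^\sharp(x,t)=P(x,t,Nx_3,N^2t).
$$
If $\langle P\rangle=0$, then $P=Y_\theta$ for a profile $Y$. In that case $NP^\sharp=\partial_3(Y^\sharp)-(\partial_3Y)^\sharp$, and therefore
$$
\langle P\rangle=0\quad\Longrightarrow\quad\|P^\sharp\|_{-1}\le C/N . \tag{4}
$$

With $a=2\chi z_3e_2$, define
$$
W=a\sin\tau\cos\theta+b\cos\tau\sin\theta,\qquad V=\frac{W_\theta+W_{\theta\tau}}{z_3}.
$$
By Lemma 3, $W$ and $V$ are profiles. They are horizontal, they have mean zero, and they satisfy $W_{\theta\theta}=-W$ and $V_{\theta\theta}=-V$. The construction rests on two identities:
$$
W_\tau-W_{\theta\theta}+z_3V_\theta=0,\qquad \langle V\odot W\rangle=-e_2\odot b . \tag{5}
$$
The first holds because $z_3V_\theta=-W-W_\tau$. For the second, note that $W_\theta\odot W=\partial_\theta(W\otimes W)$ has mean zero, and that
$$
W_{\theta\tau}=-a\cos\tau\sin\theta-b\sin\tau\cos\theta .
$$
Since $\chi=1$ on the support of $b$, it follows that
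$$
z_3\langle V\odot W\rangle=\langle W_{\theta\tau}\odot W\rangle=-\tfrac12(\cos^2\tau+\sin^2\tau)\,a\odot b=-z_3\,e_2\odot b .
$$

To obtain divergence-free fields, set
$$
\tilde v=N^{-1/2}\operatorname{curl}\big((e_3\times V_\theta)^\sharp\big),\qquad
\tilde w=N^{-3/2}\operatorname{curl}\big((e_3\times W_\theta)^\sharp\big).
$$
For any vector profile, $\operatorname{curl}(P^\sharp)=(Ne_3\times P_\theta+\operatorname{curl}_xP)^\sharp$. Also $e_3\times(e_3\times V_{\theta\theta})=V$, and likewise for $W$. Hence
$$
\tilde v=N^{1/2}(V+N^{-1}V')^\sharp,\qquad \tilde w=N^{-1/2}(W+N^{-1}W')^\sharp, \tag{6}
$$
where $V'=\operatorname{curl}_x(e_3\times V_\theta)$ and $W'=\operatorname{curl}_x(e_3\times W_\theta)$ are profiles of mean zero.

Choose $\sigma\in C_c^\infty((1,2);[0,1])$, depending only on $N$, that equals $1$ outside a subset of $[1,2]$ of measure at most $N^{-2}$. Put
$$
v=\sigma(t)\,\tilde v,\qquad w^{\rm app}=\bar w+\tilde w .
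$$
Then $v$ satisfies the hypotheses of Lemma 4, with $M$ depending only on $K$.

**Step 3: the residual.** By (3),
$$
\partial_tw^{\rm app}+Aw^{\rm app}+\mathbb P\operatorname{div}(v\odot w^{\rm app})=\mathbb P(F_1+F_2+F_3),
$$
where
$$
\begin{aligned}
F_1&=(\partial_t-\Delta)\tilde w+\bar w\cdot\nabla\tilde v+\tilde v\cdot\nabla\bar w,\\
F_2&=\operatorname{div}(\tilde v\odot\tilde w+e_2\odot b),\\
F_3&=(\sigma-1)\operatorname{div}(\tilde v\odot w^{\rm app}).
\end{aligned}
$$

Inserting (6) into $F_1$ and using $\bar w_3=z_3$, we get
$$
F_1=N^{3/2}(W_\tau-W_{\theta\theta}+z_3V_\theta)^\sharp+N^{1/2}P^\sharp
$$
for a profile $P$. The first term vanishes by (5). The profile $P$ is linear in $V,V',W,W'$ and their derivatives, with coefficients independent of $\theta$. Thus $\langle P\rangle=0$, and (4) gives $\|F_1\|_{-1}\le CN^{-1/2}$.

Next, (6) gives
$$
\tilde v\odot\tilde w+e_2\odot b=(R+N^{-1}R')^\sharp,\qquad R=V\odot W+e_2\odot b,
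$$
for a profile $R'$. By (5), $\langle R\rangle=0$. The third row and column of $R$ vanish, so $\operatorname{div}(R^\sharp)=(\operatorname{div}_xR)^\sharp$, and (4) applies to this term. Also $\|\operatorname{div}(R'^\sharp)\|_{-1}\le\|R'^\sharp\|\le C$. Hence $\|F_2\|_{-1}\le C/N$.

Finally, $\|F_3\|_{-1}\le\|\tilde v\odot w^{\rm app}\|\le CN^{1/2}$, and $F_3$ vanishes outside a set of times of measure $N^{-2}$. Altogether,
$$
\int_1^2\|F_1+F_2+F_3\|_{-1}^2\,dt\le C/N .
$$

**Step 4: conclusion.** Apply Lemma 4 to $r=w^{\rm app}-w$. Since $r(1)=\tilde w(1)$ and $\|\tilde w(t)\|\le CN^{-1/2}$, we obtain $\|r(2)\|_*\le CN^{-1/2}$ for $N\ge N_M$. Now
$$
w(2)-K\psi=z(2)+\tilde w(2)-r(2),\qquad \|z(2)\|_*\le\|w_0\|_*\le\|\phi\|+1 .
$$
So (2) holds once $N$ is large, depending only on $K$.

Fix such an $N$. The bounds on $\|v\|_{C^m}$ then follow from (6). By (S2) on $[1,2]$ and (1), $\|w(2)\|_{H^1}\le C\|z(1)\|_{H^1}\le C$. ∎

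## 6. Proof of Theorem 2

Fix $K\ge4$ with $K\eta\ge\|\phi\|+2$. For $n\ge0$ let $\Omega_n=2^nQ^n\Omega$, a domain containing $B_L$. The operator $S$ maps fields on $\Omega_n$ to fields on $\Omega_{n-1}$. It commutes with $\mathbb P$, and it satisfies $\|Su\|=2^{-3/2}\|u\|$ and $AS=4SA$. Consequently
$$
\|Su\|_{H^1}\le\|u\|_{H^1},\qquad \|Su\|_*=2^{-3/2}\|(1+4A)^{-1}u\|\le\|u\|_* . \tag{7}
$$

**Claim.** There are pairs $(v_n,w_n)$, $n\ge1$, solving (L) on $\Omega_n\times[0,2]$, such that the following hold with constants independent of $n$.

- (a) $v_n$ is smooth on $\Omega_n\times\mathbb R$, divergence-free and supported in $\Gamma$, and $\|v_n\|_{C^m}\le C_m$ for all $m$.
- (b) $\sup_{[0,2]}\|w_n\|_{H^1}+\|w_n\|_{X([0,2])}\le C$.
- (c) $\|w_n(0)-\phi\|_*\le\eta$.
- (d) $w_{n-1}(0)=K^{-1}Sw_n(2)$ for $n\ge2$.

We first construct such pairs for $1\le n\le J$ by downward induction, starting from $w_J(0)=\phi$. Given $w_n(0)\in\mathcal V$ satisfying (c), Proposition 5 provides $v_n$ and $w_n$, and (a) holds. Define $w_{n-1}(0)$ by (d). Since $S\psi=\phi$, estimates (2) and (7) give
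$$
\|w_{n-1}(0)-\phi\|_*=K^{-1}\big\|S\big(w_n(2)-K\psi\big)\big\|_*\le K^{-1}(\|\phi\|+2)\le\eta ,
$$
so the induction continues. Proposition 5 and (7) also give $\|w_{n-1}(0)\|_{H^1}\le C_K$. Thus (b) follows from (S2). None of the constants depends on $J$.

Now let $J\to\infty$. Along a diagonal subsequence, for every $n$, the fields $v_n$ converge in every $C^m$ by Arzelà–Ascoli, and the fields $w_n$ converge weakly in $X([0,2])$. Equation (L) passes to the limit because it is linear in $w$ and its coefficients converge in $C^1$. Evaluation at a fixed time is a bounded linear map $X([0,2])\to\mathcal V$, so (b)–(d) also pass to the limit. This proves the claim.

**Assembly.** Let $t_n=\frac23\,4^{-n}$, so that $t_0=T$ and $t_{n-1}=t_n+2\cdot4^{-n}$. For $n\ge1$ and $s\in[0,2]$, define fields on $\Omega$ by
$$
v(t_n+4^{-n}s)=2^nS^nv_n(s),\qquad w(t_n+4^{-n}s)=K^{-n}S^nw_n(s).
$$
By scaling, (L) holds on each interval $[t_n,t_{n-1}]$. On that interval $t$ is comparable to $4^{-n}$.

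By (a), $v$ is smooth for $t>0$ and obeys the stated derivative bounds. Its $n$-th piece is supported where $|x|\le2^{-n}$ and $t\ge4^{-n}$, hence in $\{|x|\le\sqrt t\}$.

By (d), the pieces of $w$ agree at the times $t_n$. By (b) and scaling,
$$
\sup_{[t_n,t_{n-1}]}\|w\|_{H^1}\le CK^{-n},\qquad \|w\|_{X([t_n,t_{n-1}])}\le C\,2^{-n/2}K^{-n}.
$$
Since $K\ge4$, it follows that $\|w(t)\|_{H^1}\le Ct$, that $w\in X([0,T])$, and that $w$ solves (L) on $(0,T)$. Finally, (c) and Lemma 3 show that $w(t_n)\ne0$ for every $n\ge1$. ∎

## 7. Proof of Theorem 1

The statement is invariant under translations and under the scaling
$$
(u,p,f)(x,t)\mapsto(\lambda u,\lambda^2p,\lambda^3f)(\lambda x,\lambda^2t).
$$
We may therefore assume that $B_L\subset\Omega$. Take $v$ and $w$ from Theorem 2, and set
$$
u^\pm=v\pm w,\qquad f=\partial_tv-\Delta v+v\cdot\nabla v+w\cdot\nabla w .
$$

**Bounds.** The support of $v(t)$ has volume at most $Ct^{3/2}$, so
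$$
\|v\|\le Ct^{1/4},\qquad\|\nabla v\|\le Ct^{-1/4},\qquad
\|\partial_tv\|+\|\nabla^2v\|+\|v\cdot\nabla v\|\le Ct^{-3/4}.
$$
Using $\|w\|_{H^1}\le Ct$ and $H^2\subset L^\infty$, we also have
$$
\|v\cdot\nabla w\|+\|w\cdot\nabla v\|\le C,\qquad
\|w\cdot\nabla w\|\le C\|w\|_{H^2}\in L^2(0,T).
$$
Therefore $f\in L^1_tL^2_x$ and $u^\pm\in C([0,T];H)\cap L^2(0,T;\mathcal V)$, with $u^\pm(0)=0$. Moreover, $\partial_tu^\pm$, $\nabla^2u^\pm$ and $u^\pm\cdot\nabla u^\pm$ all belong to $L^1_tL^2_x$.

**The equation.** By (L) and (S1),
$$
\partial_tw-\Delta w+v\cdot\nabla w+w\cdot\nabla v+\nabla q=0
$$
for some $q$ with $\nabla q\in L^2_tL^2_x$. Normalizing $q(t)$ to have mean zero on $B_1$, we get $q\in L^2(0,T;H^1_{\rm loc}(\overline\Omega))$. Adding this equation to the definition of $f$, or subtracting it, gives
$$
\partial_tu^\pm+u^\pm\cdot\nabla u^\pm-\Delta u^\pm+\nabla(\pm q)=f .
$$

**Energy.** Every term of this equation lies in $L^1_tL^2_x$. We may therefore multiply it by $u^\pm\varphi\in L^\infty_tL^2_x$ and integrate over $\Omega\times(s,t)$, for any $0\le s\le t\le T$. The integrations by parts are justified because $u^\pm\in W^{1,1}(0,T;H)$ and $u^\pm(t)\in H^2\cap\mathcal V$ for almost every $t$. The result is (E) with $p=\pm q$.

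Thus $u^+$ and $u^-$ are suitable Leray–Hopf solutions with the same force and zero initial datum. They are distinct because $u^+-u^-=2w\not\equiv0$. ∎

## References

1. D. Albritton, E. Brué, M. Colombo, *Non-uniqueness of Leray solutions of the forced Navier–Stokes equations*, Ann. of Math. 196 (2022), 415–455.
2. D. Albritton, E. Brué, M. Colombo, *Gluing non-unique Navier–Stokes solutions*, Ann. PDE 9 (2023); arXiv:2209.03530.
3. T. Buckmaster, M. P. Coiculescu, C. Li, *Non-uniqueness of Leray–Hopf solutions to the unforced three-dimensional Navier–Stokes equations*, Hexagon preprint 2611.00143 (2026).
4. A. Cheskidov, M. Dai, S. Palasek, *Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier–Stokes equations*, arXiv:2511.09556.
5. M. P. Coiculescu, S. Palasek, *Non-uniqueness of smooth solutions of the Navier–Stokes equations from critical data*, arXiv:2503.14699.
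6. C. De Lellis, L. Székelyhidi Jr., *Dissipative continuous Euler flows*, Invent. Math. 193 (2013), 377–407.
7. M. Dolce, G. Mescolini, *Self-similar instability and forced nonuniqueness: an application to the 2D Euler equations*, arXiv:2411.18452.
8. U. Frisch, Z. S. She, P. L. Sulem, *Large-scale flow driven by the anisotropic kinetic alpha effect*, Physica D 28 (1987), 382–392.
9. K. K. Golovkin, *Nonuniqueness of the solutions of certain boundary problems for the equations of hydromechanics*, USSR Comput. Math. Math. Phys. 4 (1964).
10. T. Y. Hou, X. Qin, P. Song, W. Zhang, *A viscous cascade construction of nonunique Leray–Hopf solutions to the unforced 3D Navier–Stokes equations*, arXiv:2611.06117.
11. T. Y. Hou, Y. Wang, C. Yang, *Nonuniqueness of Leray–Hopf solutions to the unforced incompressible 3D Navier–Stokes equation*, arXiv:2509.25116.
12. H. Sohr, *The Navier–Stokes Equations: An Elementary Functional Analytic Approach*, Birkhäuser, 2001.
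13. O. A. Ladyzhenskaya, *Example of nonuniqueness in the Hopf class of weak solutions for the Navier–Stokes equations*, Math. USSR-Izv. 3 (1969), 229–236.
14. F. Mengual, M. Solera, *Sharp nonuniqueness for the forced 2D Navier–Stokes and dissipative SQG equations*, arXiv:2601.00331.
15. A. J. Michaels, *Hilden's simple proof of Lomonosov's invariant subspace theorem*, Adv. Math. 25 (1977), 56–58.
16. K. Rowan, *A subsequentially fast dynamo on $\mathbb T^3$*, preprint (2025).
17. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
18. M. Vishik, *Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II*, arXiv:1805.09426 and arXiv:1805.09440.
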